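\documentclass{amsart}

\usepackage{amsfonts}
\usepackage[english]{babel}
\def\g{\gamma}
\def\G{\Gamma}
\def\p{\varphi}
\def\e{\varepsilon}
\def\om{\omega}
\def\Om{\Omega}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\bs{~\hfill\rule{7pt}{7pt}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{Th}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Def}{Definition}

\begin{document}

\title[Zeros of Dirichlet series and the Poisson kernel]{Zeros of Dirichlet series, the Poisson kernel, and generalized Fourier quasicrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle {\small
\begin{quote}
\noindent{\bf Abstract.}
S.~Favorov proved that if an absolutely convergent Dirichlet series with bounded spectrum has only real zeros, then their counting measure has a pure point Fourier transform. We give a short proof in which the only results quoted, apart from elementary Fourier analysis, are the theorems of Hurwitz and Hadamard. It needs neither contour integration nor almost periodic sets. The identity behind the proof also yields Favorov's two theorems on the inverse problem.
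\end{quote}
}

\medskip

\section{Introduction}\label{S1}
\bigskip

Let $A=\{a_n\}\subset\R$ be a locally finite multiset whose counting measure $\mu_A=\sum_n\delta_{a_n}$ is a temperate distribution. Put $\hat\p(x)=\int\p(t)e^{-2\pi ixt}dt$. The Fourier transform $\hat\mu_A$ is a pure point measure if there are a countable set $\G\subset\R$ and numbers $b_\g$, absolutely summable over each bounded part of $\G$, such that
\begin{equation}\label{sum}
 \sum_n\hat\p(a_n)=\sum_{\g\in\G}b_\g\p(\g)\qquad\text{for all }\p\in C_c^\infty(\R).
\end{equation}
When $\G$ is locally finite and $|\hat\mu_A|$ is temperate, one calls $\mu_A$ a Fourier quasicrystal.

P.~Kurasov and P.~Sarnak \cite{KS} constructed nontrivial measures of this kind. A.~Olevskii and A.~Ulanovskii \cite{OU1}, \cite{OU} identified the corresponding multisets $A$ with the zero sets of real-rooted exponential polynomials. S.~Favorov passed from polynomials to Dirichlet series
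\begin{equation}\label{ser}
 f(z)=\sum_{\om\in\Om}q_\om e^{2\pi i\om z},\qquad 0<\sum_{\om\in\Om}|q_\om|<\infty,\qquad \Om\subset\R\ \text{ countable and bounded}.
\end{equation}
The main result of his paper (\cite{F1}, Theorem 2) says that if the zero set $A$ of such a series is real, then $\hat\mu_A$ is a pure point measure. Zeros are always counted with multiplicity.

The proof in \cite{F1} and its later versions in \cite{F2}, \cite{F3} integrate $\hat\p f'/f$ over expanding rectangles. They depend on three facts from the theory of M.~Krein and B.~Levin (\cite{L}, Ch.~VI and App.~VI). To place the vertical sides, one needs a lower bound for $|f|$ outside small discs around the zeros, and also the almost periodicity of $A$, which leaves room between the discs. To expand $f'/f$ on the horizontal sides, one needs the theorem that $\Om$ contains its infimum and supremum. In \cite{F1} a theorem of Y.~Meyer \cite{M} on almost periodic measures is used as well.

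Our proof takes place on two lines $\Im z=\pm y$ and never crosses the real axis. If $P_y$ is the Poisson kernel, then Hadamard's factorization gives
$$
 P_y\star\mu_A(x)=\frac1{2\pi i}\left[\frac{f'}{f}(x-iy)-\frac{f'}{f}(x+iy)\right].
$$
The right-hand side is an absolutely convergent Dirichlet series in $x$. Since $\hat P_y(t)=e^{-2\pi y|t|}$ has no zeros, its coefficients give the masses $b_\g$ at once. Thus we need no contour, no information on the spacing of the zeros, and no information on the ends of the spectrum.

The separate ingredients are known. The Poisson representation of $f'/f$ was used by F.~Gon\c{c}alves (\cite{G}, Section 3) to bring exponential polynomials under his classification of summation formulas by Hermite--Biehler functions. In that classification the local summability of the coefficients is a hypothesis. Wiener's $1/f$ theorem was applied to $f$ on horizontal lines at the end of \cite{F2}, inside the contour argument, to improve the bound for $|\hat\mu_A|$. Our observation is that these two devices together replace all the rest, and that each can be justified in a few lines.

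In Section \ref{S2} we show that $1/f$ is an absolutely convergent Dirichlet series on each horizontal line other than $\R$. In Section \ref{S3} we deduce Favorov's theorem. These two sections contain the whole proof.

Section \ref{S4} is a supplement on the inverse problem. There we read the same identity backwards and obtain Theorems 3 and 4 of \cite{F1}, without the structure theory of almost periodic sets developed in that paper.

\bigskip
\section{Reciprocals of Dirichlet series}\label{S2}
\bigskip

\begin{Def}
The Wiener algebra $W$ consists of the functions $u(x)=\sum_\g c_\g e^{2\pi i\g x}$ on $\R$, with distinct real $\g$, for which $\|u\|_W:=\sum_\g|c_\g|<\infty$.
\end{Def}

This is a Banach algebra closed under conjugation. The coefficients are the mean values
$$
 c_\g=\lim_{T\to\infty}\frac1{2T}\int_{-T}^Tu(x)e^{-2\pi i\g x}dx,
$$
so $|c_\g|\le\|u\|_\infty\le\|u\|_W$, where $\|u\|_\infty=\sup_\R|u|$.

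\begin{Pro}\label{P1}
If the series \eqref{ser} has only real zeros, then $\inf_{x\in\R}|f(x+iy)|>0$ for each $y\ne0$.
\end{Pro}
This is the simplest case of \cite{L}, Ch.~VI, Lemma 1, and the compactness argument is classical.
\medskip

{\bf Proof}. Suppose that $f(x_k+iy)\to0$. After passing to a diagonal subsequence, $e^{2\pi i\om x_k}$ converges for every $\om\in\Om$. Then $f(z+x_k)$ converges to an entire function $h$, uniformly in each strip $|\Im z|\le s$. We have $h(iy)=0$ and $\|h\|_\infty=\|f\|_\infty>0$. By Hurwitz's theorem, $f(z+x_k)$ has a nonreal zero for large $k$, which is impossible. \bs

\begin{Pro}\label{P2}
If $v\in W$ and $\inf_\R|v|>0$, then $1/v\in W$.
\end{Pro}
This form of Wiener's theorem is due to R.~Cameron \cite{C} and H.~Pitt \cite{P}. In the proof we split off a polynomial, as D.~Newman \cite{N} does, and count the terms in its powers, as is usual for groups of polynomial growth (cf.\ \cite{H}).
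\medskip

{\bf Proof}. We may assume $\|v\|_\infty\le1$. Then $u=1-v\bar v\in W$ and $\|u\|_\infty<1$. Write $u=p+r$, where $p$ is a finite sum, of $N$ terms say, and $\|r\|_W$ is so small that $\theta:=\|p\|_\infty+\|r\|_W<1$. The power $p^j$ has at most $(j+1)^N$ terms, and each of its coefficients is at most $\|p\|_\infty^j$ in modulus. Hence
$$
 \|u^k\|_W\le\sum_{j=0}^k\binom kj(j+1)^N\|p\|_\infty^j\|r\|_W^{k-j}\le(k+1)^N\theta^k,
$$
and the series $1/v=\bar v\sum_{k\ge0}u^k$ converges in $W$. \bs

\bigskip
\section{Real zeros of Dirichlet series}\label{S3}
\bigskip

For $y>0$ the Poisson kernel is
\begin{equation}\label{ker}
 P_y(x)=\frac{y}{\pi(x^2+y^2)}=\frac1{2\pi i}\left[\frac1{x-iy}-\frac1{x+iy}\right]=\int_\R e^{-2\pi y|t|}e^{2\pi ixt}dt.
\end{equation}

\begin{Th}[\cite{F1}, Theorem 2]\label{T1}
Let the zero set $A=\{a_n\}$ of the series \eqref{ser} be real. Then $\mu_A$ is temperate and $\hat\mu_A$ is a pure point measure $\sum_{\g\in\G}b_\g\delta_\g$. Moreover, $\sum_{\g\in\G}|b_\g|e^{-2\pi y|\g|}<\infty$ for every $y>0$.
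\end{Th}
{\bf Remark 1}. The last assertion was added in \cite{F2}. Here it requires no extra argument.
\medskip

{\bf Proof}. The function $f$ has exponential type. By Hadamard's factorization theorem, $\sum_n(1+|a_n|^2)^{-1}<\infty$, so that $\mu_A$ is temperate, and
$$
 \frac{f'}{f}(z)=\mathrm{const}+\sum_n\left[\frac1{z-a_n}+\frac1{a_n}\right],
$$
where $1/a_n$ is omitted if $a_n=0$. Fix $y>0$ and subtract the values at $x\mp iy$. By \eqref{ker},
\begin{equation}\label{main}
 U(x):=\sum_nP_y(x-a_n)=\frac1{2\pi i}\left[\frac{f'}{f}(x-iy)-\frac{f'}{f}(x+iy)\right].
\end{equation}
Since $\Om$ is bounded, $f(x\pm iy)$ and $f'(x\pm iy)$ belong to $W$. By Propositions \ref{P1} and \ref{P2}, so do $1/f(x\pm iy)$. Thus
$$
 U(x)=\sum_{\g\in\G}c_\g e^{2\pi i\g x},\qquad\sum_{\g\in\G}|c_\g|<\infty.
$$

Given $\p\in C_c^\infty(\R)$, put $\psi(t)=\p(t)e^{2\pi y|t|}$. This function is continuous, compactly supported, and smooth except for a corner at $0$. Two integrations by parts give $\hat\psi(x)=O(x^{-2})$. Hence $\hat\psi\in L^1(\R)$ and $\psi(t)=\int\hat\psi(x)e^{2\pi ixt}dx$. Together with \eqref{ker}, this gives
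$$
 \hat\p(a)=\int_\R\psi(t)e^{-2\pi y|t|}e^{-2\pi iat}dt=\int_\R\hat\psi(x)P_y(x-a)dx.
$$
We may sum over $a=a_n$ under the integral sign, because $P_y>0$ and $U$ is bounded. Therefore
$$
 \sum_n\hat\p(a_n)=\int_\R\hat\psi(x)U(x)dx=\sum_{\g\in\G}c_\g\psi(\g)=\sum_{\g\in\G}c_\g e^{2\pi y|\g|}\p(\g).
$$
This is \eqref{sum} with $b_\g=c_\g e^{2\pi y|\g|}$. The measure $\hat\mu_A$ does not depend on $y$, and the last assertion follows as well. \bs
\medskip

{\bf Remark 2}. If the zeros are only assumed to lie in a strip $|\Im z|\le H$, the same proof works for $y>H$. The positivity of $P_y$ is then replaced by the inequality $(y-H)|P_y(w)|\le y\Re P_y(w)$, valid for $|\Im w|\le H$. This gives the summation formula of \cite{F3}, Theorem 1.

\bigskip
\section{Entire functions with prescribed real zeros}\label{S4}
\bigskip

We now adopt the hypotheses of \cite{F1}, Section 4. Thus $A\subset\R\setminus\{0\}$ is a nonempty locally finite multiset, $\hat\mu_A=\sum_\g b_\g\delta_\g$, and both $\mu_A$ and $|\hat\mu_A|$ are temperate. These two positive measures grow at most polynomially, so \eqref{sum} holds for all Schwartz functions. Put $D=b_0$ and
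$$
 g(z)=\sum_{0<\g<1}b_\g\frac{e^{2\pi i\g z}-1}{\g},\qquad L(z)=g(z)+\sum_{\g\ge1}\frac{b_\g}{\g}e^{2\pi i\g z}.
$$
The function $g$ is entire, and $g'$ is bounded for $\Im z\ge0$. The function $L$ is holomorphic for $\Im z>0$, and
\begin{equation}\label{L}
 L'(z)=2\pi i\sum_{\g>0}b_\g e^{2\pi i\g z},\qquad \sup_{x\in\R}|L(x+iy)-g(x)|<\infty\quad\text{for each }y>0.
\end{equation}
In particular, $L'(x+iy)\to0$ uniformly in $x$ as $y\to+\infty$.

\begin{Pro}\label{P3}
We have $D>0$, and there is an entire function $F$ of order at most one, real on $\R$ and with zero set $A$, such that for some $C\ne0$
\begin{equation}\label{F}
 F(z)=Ce^{-\pi iDz-L(z)},\qquad\Im z>0.
\end{equation}
If $g$ is bounded on $\R$, then $A$ has density $D$ and, when $A=\{a_n\}_{n\in\Z}$ is numbered in nondecreasing order, $F$ coincides with
\begin{equation}\label{prod}
 f(z)=(1-z/a_0)\prod_{n\ge1}(1-z/a_n)(1-z/a_{-n}).
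\end{equation}
\end{Pro}
We identify $F'/F$ by its imaginary part, as in \cite{G}, Section 3.
\medskip

{\bf Proof}. Fix $z=x+iy$ with $y>0$. For $0<\e\le1$ let $\p$ be the convolution of $e^{-2\pi y|t|+2\pi ixt}$ with $\e^{-1}e^{-\pi t^2/\e^2}$. Then $\p$ is a Schwartz function, $\hat\p(a)=P_y(x-a)e^{-\pi\e^2a^2}$, and $\p(t)=O(e^{-2\pi y|t|})$ uniformly in $\e$. Let $\e\to0$ in \eqref{sum}. Monotone convergence on the left and dominated convergence on the right give
$$
 \sum_nP_y(x-a_n)=\sum_\g b_\g e^{-2\pi y|\g|}e^{2\pi i\g x}.
$$
As a function of $x$ this is a positive element of $W$. Hence $b_{-\g}=\bar b_\g$, and the mean value $D$, which dominates all the coefficients, is positive. The function is also bounded, so the number of points of $A$ in a unit interval is uniformly bounded. By \eqref{L}, the identity can be written as
\begin{equation}\label{back}
 \pi\sum_nP_y(x-a_n)=\pi D+\Im L'(z).
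\end{equation}
The product $F_0(z)=\prod_n(1-z/a_n)e^{z/a_n}$ has order at most one, and the left-hand side of \eqref{back} equals $-\Im(F_0'/F_0)(z)$. So the holomorphic function $F_0'/F_0+\pi iD+L'$ is a real constant $c$, and $F=e^{-cz}F_0$ satisfies \eqref{F}.

Now let $g$ be bounded on $\R$, and let $R\ge2$. Put $I(a)=\int_0^RP_1(x-a)dx$. By \eqref{back} and \eqref{L}, $\sum_nI(a_n)=DR+O(1)$. The function $I$ differs from the indicator of $[0,R]$ by $O\bigl((1+|a|)^{-1}+(1+|a-R|)^{-1}\bigr)$, and $I(a)=O(R/a^2)$ for $|a|>2R$. Hence $\mu_A[0,R]=DR+O(\log R)$, and the same holds for $[-R,0]$. Thus $A$ has density $D$, we have $a_{\pm n}=\pm n/D+O(\log n)$ as $n\to+\infty$, and
\begin{equation}\label{lin}
 \sum_{n\ge1}\left|\frac1{a_n}+\frac1{a_{-n}}\right|=\sum_{n\ge1}\frac{|a_n+a_{-n}|}{|a_na_{-n}|}<\infty.
\end{equation}
Therefore \eqref{prod} converges, and $f=e^{\kappa z}F$ with a real $\kappa$. Conjugating the terms with negative indices, we get
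$$
 \Re\frac{f'}{f}(iy)=\Re\frac1{iy-a_0}+\Re\sum_{n\ge1}\frac{a_n+a_{-n}}{(iy-a_n)(iy+a_{-n})}.
$$
The last series is dominated by \eqref{lin}, so this expression tends to $0$ as $y\to+\infty$. So does $\Re(F'/F)(iy)=-\Re L'(iy)$. Hence $\kappa=0$. \bs
\medskip

From this point the plan is that of \cite{F1}. We use the Phragm\'en--Lindel\"of principle in the following form: if an entire function of finite order has modulus at most $M$ on two horizontal lines, then the same bound holds between them.

\begin{Th}[\cite{F1}, Theorem 3]\label{T2}
If $\int_0^1s^{-2}|\hat\mu_A|(0,s)ds<\infty$, then the product \eqref{prod} is a series of the form \eqref{ser}. Its spectrum $\{\om:q_\om\ne0\}$ lies in $[-D/2,D/2]$ and contains both endpoints.
\end{Th}

{\bf Proof}. The integral equals $\sum_{0<\g<1}|b_\g|(1/\g-1)$, so $\sum_{0<\g<1}|b_\g|/\g<\infty$. Hence $g$ is bounded on $\R$, and $L(x+i)$ is an element of $W$ with nonnegative frequencies. Expanding the exponential in \eqref{F} and then conjugating, we obtain absolutely convergent series
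$$
 f(z)=\sum_{\om}q_\om e^{2\pi i\om z}\quad(\Im z=1),\qquad f(z)=\sum_{\om}\bar q_\om e^{-2\pi i\om z}\quad(\Im z=-1),
$$
where $q_{-D/2}\ne0$ and $q_\om=0$ for $\om<-D/2$. By the Phragm\'en--Lindel\"of principle, $f$ is bounded between these lines. By Cauchy's theorem, $f(z)e^{-2\pi i\om z}$ has the same mean value on both of them, that is, $q_\om=\bar q_{-\om}$. This proves the assertion on the spectrum. It follows that $\sum|q_\om|<\infty$ and that the first series represents $f$ in the whole plane. \bs

\begin{Def}[see \cite{B}]
An entire function $G$ is almost periodic if for all $s,\e>0$ every sufficiently long real interval contains a number $\tau$ such that $|G(z+\tau)-G(z)|\le\e$ for $|\Im z|\le s$. For a continuous function on $\R$ one takes $s=0$.
\end{Def}

We need three classical facts (see \cite{B}, \cite{JT}, \cite{Le}).

(a) A bounded primitive of an almost periodic function on $\R$ is almost periodic (Bohl, Bohr).

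(b) Every sequence of real translates of an entire almost periodic function has a subsequence converging uniformly in each strip $|\Im z|\le s$ (Bochner).

(c) If $u$ is almost periodic on $\R$ and $\inf_\R|u|>0$, then a continuous branch of $\log u(x)$ equals $icx+O(1)$ with a real $c$ (Bohr).

\begin{Th}[\cite{F1}, Theorem 4]\label{T3}
The multiset $A$ is the zero set of an entire almost periodic function of exponential type if and only if $g$ is bounded on $\R$. In this case \eqref{prod} is such a function, and its type is $\pi D$.
\end{Th}

{\bf Proof}. Let $g$ be bounded on $\R$, and let $s>0$. By \eqref{L} and (a), $L(x+is)$ is almost periodic. By \eqref{F}, so is $f(x+is)$, and its conjugate $f(x-is)$ has the same almost periods. The Phragm\'en--Lindel\"of principle, applied to $f(z)$ and to $f(z+\tau)-f(z)$, shows that $f$ is bounded and almost periodic in the strip $|\Im z|\le s$. Since $L'(x+iy)\to0$ uniformly in $x$ as $y\to+\infty$, formula \eqref{F} and conjugation give $\log|f(x+iy)|=\pi D|y|+o(|y|)$ uniformly in $x$ as $|y|\to\infty$. Hence the type of $f$ is $\pi D$.

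Conversely, let $G$ be an entire almost periodic function of exponential type with zero set $A$. By Hadamard's theorem, $G=e^{\alpha z+\beta}F$. In view of (b), the proof of Proposition \ref{P1} applies to $G$, so $\inf_x|G(x+i)|>0$. Now (c) and \eqref{F} give $L(x+i)=c'x+O(1)$ with some $c'\in\C$. The number $c'$ is the mean value of $L'(x+i)$, which is zero by \eqref{L}. Thus $L(x+i)$ is bounded, and by \eqref{L} so is $g(x)$. \bs

\end{document}
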